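# Steering Any No-Regret Learner Without Knowing Its Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimizer repeatedly plays a bimatrix game against a learner. She knows neither his payoffs nor his algorithm, only that his external regret over $T$ rounds is at most $R$. We show that she can earn the Stackelberg value up to a total loss of $\sqrt{RT}\,(T/R)^{o(1)}$, in every game satisfying the standard regularity condition. Up to the $o(1)$, this is the best rate possible even when the payoffs are known.

Uniformly over games, ignorance is costly. With $n$ learner actions, the horizon needed for average loss $\varepsilon$ is $R\,\varepsilon^{-\Theta(n)}$. For well-conditioned games we find the exact exponent. It is $2$ when one action is clearly the best to induce, and $k+2$ when $k$ actions are nearly tied, for $2\le k\le n/2$.

## 1. The problem and the results

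### 1.1 Model

Let $A,B\in[0,1]^{m\times n}$ with $m,n\ge2$. In each round $t\le T$, the optimizer picks $x_t\in\Delta_m$ and the learner simultaneously picks $y_t\in\Delta_n$. Both choices are then observed. The payoffs are $x_t^\top Ay_t$ and $x_t^\top By_t$.

The learner is **$R$-no-regret** if, against every optimizer,
$$\max_l\sum_{t\le T}x_t^\top B(e_l-y_t)\le R .$$
Here $1\le R\le T$, and we write $\rho=R/T$. If the guarantee holds only with probability $1-\delta$ against every adaptive optimizer, our upper bounds hold with $\delta T$ added. The optimizer knows $A$, $R$ and $T$, but not $B$.

Let $a_j$ be column $j$ of $A$. The *margin* and the *gap* of action $j$ at $x$ are
$$\mu_j(x)=\min_{l\ne j}x^\top B(e_j-e_l),\qquad \nu_j(x)=\max\{0,-\mu_j(x)\}.$$
Let $V_j=\max\{a_j\cdot x: x\in\Delta_m,\ \nu_j(x)=0\}$, with $\max\emptyset=-\infty$, and let $S_j$ be the set of maximizers. The Stackelberg value is $V=\max_jV_j$. A Stackelberg equilibrium is a pair $(x,j)$ with $V_j=V$ and $x\in S_j$. The **Stackelberg regret** is
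$$\mathrm{SR}=TV-\mathbb E\sum_t x_t^\top Ay_t .$$

Throughout, $\|\cdot\|$ and $\operatorname{dist}$ refer to the $\ell_1$ norm. We use two conditions on a game.

* It is **$\gamma$-regular** if $|\max_x\mu_j(x)|\ge\gamma$ for every $j$, and **regular** if this holds for some $\gamma>0$. Regularity is Assumption 1 of [ZMM25], and almost every game satisfies it.
* It is **$H$-sharp** if $\operatorname{dist}(x,S_j)\le H\big(\nu_j(x)+(V_j-a_j\cdot x)_+\big)$ for all $x\in\Delta_m$ and all $j$ with $S_j\neq\emptyset$. Every game is $H$-sharp for some $H$, by Hoffman's bound [Hof52].

### 1.2 Previous results

When $B$ is known, Deng, Schneider and Sivan [DSS19] showed that the Stackelberg value is asymptotically attainable. Lin and Chen [LC25] obtained the rate $O(\sqrt{RT})$ and gave an instance on which it is tight.

When $B$ is unknown, Zhang, Ma and Mazumdar [ZMM25] showed that every optimizer suffers linear Stackelberg regret against some no-regret learner. They asked what information makes steering possible. They obtained $O(\sqrt{RT})$ in two cases: ascent algorithms in $2\times2$ games, and mirror ascent with known regularizer and step sizes.

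To our knowledge, the best general upper bound is due to Brown, Schneider and Vodrahalli [BSV23]. They simulate $Q$ best-response queries in $\mathrm{poly}(1/\varepsilon)^Q$ rounds. With real payoffs one needs $Q=\Omega(\log(1/\varepsilon))$, so this gives no polynomial rate in $\varepsilon$. They also show that exponential dependence on the size of the game can be necessary.

Other positive results restrict the learner or give the optimizer more power. They treat adaptive-regret learners [BSV23], calibrated learners [HPY23], local optima against mean-based learners [ADY25], or an optimizer who can make payments [ZLCS26].

### 1.3 New results

All lower bounds below hold in the range $K\sqrt T\le R\le T/K$, for a sufficiently large constant $K$. Constants never depend on $R$ or $T$.

**Theorem 1 (every regular game).**

(a) There is one deterministic strategy, using only $A$, $R$ and $T$, such that in every regular game and against every $R$-no-regret learner,
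$$\mathrm{SR}\le\sqrt{RT}\,(T/R)^{o(1)} .$$
The $o(1)$ depends only on the game and on $\rho$, and it tends to $0$ as $\rho\to0$.

(b) Suppose a regular game has a unique Stackelberg equilibrium $(x^*,j)$, and $x^*$ is not pure. Then every optimizer, even one who knows $B$, has $\mathrm{SR}\ge c\sqrt{RT}$ against some $R$-no-regret learner. The constants depend on the game.

For example, taking $R=\sqrt T\log T$ gives a single strategy with $\mathrm{SR}\le T^{3/4+o(1)}$ against all learners with regret $O(\sqrt T)$.

This is consistent with the impossibility theorem of [ZMM25], whose learner has a regret rate chosen after the optimizer is fixed. Together the two results answer the question of that paper. Knowing only that the learner's regret is sublinear is not enough, but knowing any sublinear upper bound on it is.

For uniform bounds, fix $m$, $n$ and $q\ge1$.

* $\mathcal G(q)$ is the class of $1/q$-regular games.
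* $\mathcal G(q,k)$ consists of the $q$-sharp games in $\mathcal G(q)$ in which at most $k$ actions have $V_j>V-1/q$.

Let $\mathrm{SR}^*(\mathcal G)$ be the infimum, over randomized optimizers, of the worst Stackelberg regret over games in $\mathcal G$ and $R$-no-regret learners. Put
$$k^*=\max\big\{\min(m,n-1),\ \lfloor n/2\rfloor\big\}.$$

**Theorem 2 (exact exponents).** For every $\eta>0$ there is $K=K(m,n,q,\eta)$ such that
$$\mathrm{SR}^*(\mathcal G(q,1))\le KT\rho^{1/2-\eta},\qquad \mathrm{SR}^*(\mathcal G(q,k))\le KT\rho^{1/(k+2)-\eta}.$$
For $2\le k\le k^*$ and $q\ge q_0(m,n)$,
$$\mathrm{SR}^*(\mathcal G(q,k))\ge c\,T\rho^{1/(k+2)} .$$

The exponent $1/2$ for $k=1$ is also optimal for large $q$, by Theorem 1(b).

**Theorem 3 (minimax rate).** For $n\ge3$ and $q\ge q_0(m,n)$,
$$c\,T\rho^{1/(k^*+2)}\le \mathrm{SR}^*(\mathcal G(q))\le K\,T\rho^{1/(15n)},$$
where $c$ and $K$ depend only on $m,n,q$.

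So the horizon needed for average loss $\varepsilon$ is $R\,\varepsilon^{-\Theta(n)}$, and the constants in the exponent are absolute.

**Scope.** Our constants $K$ are very large, and we make no claim of computational efficiency. We do not treat randomized learners whose regret is bounded only in expectation.

### 1.4 The main idea

Exploration can give the learner negative regret, which he may later spend on misleading play. This obstacle is discussed in [ZLCS26]. One best-response query of accuracy $\varepsilon$ can multiply his slack by $1/\varepsilon$.

We instead run gradient ascent on the Lagrangian of the linear program for $V_j$, with the learner's mixed action as the vector of multipliers. Running gradient methods against the learner is also the idea of [ZLCS26], where payments make the gradient observable. Here the gradient depends on $B$, so we must use a surrogate matrix. The learner might exploit its error by correlating his play with ours.

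To control this, we give the surrogate a fixed weight on the centroid of the matrices still considered possible. A correlation that greatly benefits one candidate matrix must then refute another. Near-optimality of the resulting point is checked by a separate local test.

## 2. Basic tools

The letter $K$ denotes constants that may change from line to line. Unless stated otherwise, they depend only on $m,n,q,\eta$. In upper bounds we may assume that $\rho$ is small, since $\mathrm{SR}\le T$. Each exploration round is charged regret $1$, so the bounds also hold if the game ends during exploration.

Define the learner's **credit** for action $l$ by
$$Q_l(t)=R+\sum_{s\le t}x_s^\top B(y_s-e_l).$$

**Lemma 4.** For all $l$ and $t$, we have $0\le Q_l(t)\le R+t$.

*Proof.* The upper bound is clear. Suppose the regret exceeds $R$ at time $t$. The optimizer could then repeat $\frac1t\sum_{s\le t}x_s$ until time $T$. The best action in hindsight at time $t$ is a best response to this point, so the regret would still exceed $R$ at time $T$. ∎

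This anytime property is also noted in [ZLCS26]. Applying the argument at the first violation shows that, for a high-probability learner, the lemma holds with probability at least $1-\delta$. Our upper bounds use nothing else about the learner.

If some $x^\circ$ has $\mu_j(x^\circ)\ge\gamma>0$, then
$$a_j\cdot x\le V_j+\nu_j(x)/\gamma\qquad\text{for all }x\in\Delta_m. \tag{1}$$
Indeed, mixing $x^\circ$ into $x$ with weight $\nu_j(x)/(\gamma+\nu_j(x))$ gives a point with gap zero, because $\mu_j$ is concave.

**Lemma 5 (anchors).** In a $1/q$-regular game, the optimizer can find in $KR$ rounds the set $J=\{j:S_j\ne\emptyset\}$ and, for each $j\in J$, an *anchor* $x_j^\circ$ with $\mu_j(x_j^\circ)\ge\gamma$. Here $\gamma>0$ depends only on $m$ and $q$.

*Proof.* Let $\mathcal N$ be a $1/(2q)$-net of $\Delta_m$, and let $\xi=1/(16q|\mathcal N|)$. Play each $z\in\mathcal N$ in turn for $\lceil(R+t)/\xi\rceil$ rounds, where $t$ is the current time. This takes $KR$ rounds in all.

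Apply Lemma 4 to a best response to $z$. The average response $\bar y$ then satisfies $\sum_l\bar y_l\nu_l(z)\le\xi$. Assign $z$ to $j$ if $\bar y_j\ge1/2$. In that case $\nu_j(z)\le2\xi$, so no point is assigned to an action outside $J$.

If $j\in J$, some $z\in\mathcal N$ has $\mu_j(z)\ge1/(2q)$, and this $z$ is assigned to $j$. By concavity, the average of the points assigned to $j$ has margin at least $1/(2q|\mathcal N|)-2\xi\ge1/(4q|\mathcal N|)=:\gamma$. ∎

**Lemma 6 (committing).** Suppose that at time $t$ the optimizer has $j\in J$ and $x$ with $\nu_j(x)\le\varepsilon$ and $a_j\cdot x\ge V-\varepsilon$. She can then keep her remaining Stackelberg regret below $K\varepsilon T+Q_j(t)/\varepsilon$.

*Proof.* We may assume $\theta=2\varepsilon/\gamma\le1$. She plays $(1-\theta)x+\theta x_j^\circ$, which has margin at least $\varepsilon$. Round $s$ lowers $Q_j$ by at least $\varepsilon(1-y_{s,j})$, so $\sum_{s>t}(1-y_{s,j})\le Q_j(t)/\varepsilon$. Her payoff in round $s$ is at least $V-\varepsilon-\theta-(1-y_{s,j})$. ∎

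## 3. Solving one linear program against the learner

We state the main subroutine abstractly, because Section 5 applies it to a modified game. In this section, time is counted from the start of the subroutine.

Fix an index $j$. The optimizer knows $a\in[0,1]^m$, $x^\circ\in\Delta_m$, $\gamma\in(0,1]$ and $H,\beta\ge1$. A matrix $C\in[-1,1]^{m\times n}$, with columns $c_l$ and $c_j=0$, is unknown. Put
$$\mu(x)=\min_{l\ne j}c_l\cdot x,\qquad \nu=\max\{0,-\mu\},\qquad v=\max\{a\cdot x:x\in\Delta_m,\ \nu(x)=0\},$$
and let $S$ be the set of maximizers. Both $\mu$ and $\nu$ are $1$-Lipschitz and positively homogeneous. Assume that $\mu(x^\circ)\ge\gamma$, and that $\operatorname{dist}(x,S)\le H(\nu(x)+(v-a\cdot x)_+)$ on $\Delta_m$.

Let $X_t=\sum_{s\le t}x_s$ and $\ell_t=\sum_{s\le t}x_s^\top Cy_s$. Our only assumption on the responses is
$$\ell_t+\gamma\,\nu(X_t)\le\beta\qquad\text{for all }t. \tag{$*$}$$
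Define the potential
$$\Psi_t(u)=(\beta-\ell_t)+\|X_t-tu\|,$$
a sum of two nonnegative terms.

In the actual game we take $c_l=B(e_j-e_l)$ and let $\beta$ bound all credits at the start. The credit of $l$ changes by $c_l\cdot X_t-\ell_t$. So Lemma 4 gives $(*)$, and the credit of $j$ is at most $\Psi_t(u)$.

**Proposition 7.** For every $\eta>0$ there are a constant $K_0=K_0(m,n,\gamma,H,\eta)$ and a deterministic procedure with the following property. Given $\varepsilon\in(0,1)$, it stops at a time $t\le K_0\beta\varepsilon^{-1-\eta}$ and outputs $u\in\Delta_m$ with
$$\operatorname{dist}(u,S)\le\varepsilon,\qquad \Psi_t(u)\le K_0\beta\varepsilon^{-\eta}.$$

The proof occupies the rest of this section. We use three facts.

**(F1)** We have $a\cdot x\le v+\nu(x)/\gamma$, as in (1). Also $x^\top Cy\ge(1-y_j)\mu(x)\ge-(1-y_j)\nu(x)$.

**(F2)** A round played at $x$ raises $\Psi(u)$ by at most $\nu(x)+\|x-u\|$.

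**(F3)** If the optimizer's average play in rounds $t+1,\dots,t+N$ is $\bar x$, then for every $u$,
$$\ell_{t+N}-\ell_t+\gamma N\nu(\bar x)\le\Psi_t(\bar x)\le\Psi_t(u)+t\|\bar x-u\|.$$
To see this, use $(*)$ at time $t+N$ together with $\nu(X_t+N\bar x)\ge(t+N)\nu(\bar x)-\|X_t-t\bar x\|$.

### 3.1 The state of the procedure

Set $\lambda=\gamma^2/8$ and $\alpha=\lambda/(100H)$. Let $\Lambda$ be a large integer, chosen at the end. In this proof, **$K$ depends only on $m,n,\gamma,H$, and not on $\Lambda$.**

The procedure keeps a finite list $\mathcal L$ of matrices. Initially $\mathcal L$ is an entrywise $1/(4\Lambda)$-net of $[-1,1]^{m\times n}$. Let $C^\natural$ be a member nearest to $C$. We will show that $C^\natural$ is never deleted.

The procedure also keeps a center $u$ and a radius $w\le4$. Between phases they satisfy
$$\operatorname{dist}(u,S)\le w,\qquad \Psi_t(u)\le tw. \tag{2}$$
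Whenever $t\ge\beta$, (2) holds for any $u$ with $w=4$. So we begin by playing $x^\circ$ for $t_0=\lceil\max\{\beta,64m\Lambda\}\rceil$ rounds, and set $u=x^\circ$ and $w=4$.

A phase consists of a gradient block and three tests. The first failed test ends the phase and deletes one matrix from $\mathcal L$. If all three tests pass, the radius shrinks.

### 3.2 The gradient block

Suppose the phase starts at time $t$. Pick any $G\in\mathcal L$. Let $M$ be the centroid of $\operatorname{conv}\mathcal L$ within its affine hull, and put
$$\hat C=(1-\alpha)G+\alpha M .$$
If $G=C^\natural$ and $\Lambda$ is large, then $\hat C$ is entrywise within $3\alpha$ of $C$.

Let $W=\{x\in\Delta_m:\|x-u\|\le2w\}$, $N=\Lambda t$ and $\delta=w/\Lambda$. For $N$ rounds, run online gradient ascent on $W$ with the rewards $x\mapsto(\lambda a+\hat Cy_s)\cdot x$. Its regret is at most the Euclidean diameter times the largest gradient norm times $\sqrt N$ [Zin03]. Here this is at most $8w\sqrt{mN}\le tw=N\delta$.

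Let $\bar x$ and $\bar y$ be the averages over the block, and let
$$\Gamma=\frac1N\sum_s(x_s-\bar x)y_s^\top .$$
The absolute values of the entries of $\Gamma$ sum to at most $4w$. In particular $|\langle C^\natural-C,\Gamma\rangle|\le\delta$. The regret bound and (F3) give, respectively,
$$(\lambda a+\hat C\bar y)\cdot(x-\bar x)\le\delta+\langle\hat C,\Gamma\rangle\quad\text{for all }x\in W, \tag{3}$$
$$\langle C,\Gamma\rangle+\bar x^\top C\bar y+\gamma\nu(\bar x)\le3\delta. \tag{4}$$
For the analysis, fix $x^*\in S$ with $\|x^*-u\|\le w$.

### 3.3 Test 1: the learner mostly played $j$

*Check that $1-\bar y_j\le\gamma/2$. If not, delete $G$.*

We show that the test passes when $G=C^\natural$. Take $x=x^*+\frac w4(x^\circ-x^*)\in W$ in (3). Replacing $\hat C$ by $C$ costs at most $24\alpha w$. By (4) and (F1),
$$\lambda a\cdot x+x^\top C\bar y\le\lambda v+(\lambda/\gamma-\gamma)\nu(\bar x)+4\delta+24\alpha w\le \lambda v+4\delta+24\alpha w .$$
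The left side is at least $\lambda v+\frac w4\big(\gamma(1-\bar y_j)-\lambda\big)$. Hence, for large $\Lambda$,
$$\gamma(1-\bar y_j)\le\lambda+16/\Lambda+96\alpha\le3\lambda<\gamma^2/2.$$

### 3.4 Test 2: no candidate is refuted

*Check that $\langle C',\Gamma\rangle\le4\delta$ for every $C'\in\mathcal L$. If not, delete a violator.*

Since Test 1 passed, (F1) and (4) give
$$\langle C,\Gamma\rangle+\tfrac\gamma2\nu(\bar x)\le3\delta. \tag{5}$$
So $C^\natural$ is not a violator.

Suppose the test passes. Then $f(C')=4\delta-\langle C',\Gamma\rangle$ is a nonnegative affine function on $\operatorname{conv}\mathcal L$. Taking $x=\bar x$ in (3) gives $f(\hat C)\le5\delta$, and so $f(M)\le5\delta/\alpha$.

The Minkowski–Radon inequality says that a $d$-dimensional convex body with centroid $M$ contains $M-(P-M)/d$ whenever it contains $P$. Therefore $f\le(mn+1)f(M)\le K\delta$ on all of $\mathcal L$. Applying this to $C^\natural$ gives
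$$\langle C,\Gamma\rangle\ge-K\delta .$$
This bound holds whether or not $G$ is close to $C$.

Now (5) gives $\nu(\bar x)\le K\delta$. Then (F1) and (4) give $|\bar x^\top C\bar y|\le K\delta$. Consequently
$$\Psi_{t+N}(\bar x)=\Psi_t(\bar x)-N\big(\langle C,\Gamma\rangle+\bar x^\top C\bar y\big)\le KN\delta .$$

Next we show that $\bar x$ is nearly optimal if $G=C^\natural$. Let $p\in S$ be nearest to $\bar x$, at distance $D$. The point $p'=(wp+Dx^*)/(w+D)$ lies in $S$. The triangle inequality gives $\|p'-u\|\le2w$ and $\|p'-\bar x\|\le4D$.

Take $x=p'$ in (3). Using $\langle\hat C,\Gamma\rangle\le4\delta$ and $p'^\top C\bar y\ge0$, and then sharpness, we get
$$\lambda(v-a\cdot\bar x)\le K\delta+12\alpha D\le K\delta+12\alpha H\,(v-a\cdot\bar x)_+ .$$
Since $12\alpha H<\lambda/2$, this gives $v-a\cdot\bar x\le K\delta$.

In summary, there is a known $K_1=K_1(m,n,\gamma,H)$ such that, with $\sigma=K_1\delta$, passing Tests 1 and 2 implies
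$$\nu(\bar x)\le\sigma,\qquad\Psi_{t+N}(\bar x)\le(t+N)\sigma,\qquad\text{and, if }G=C^\natural,\quad v-a\cdot\bar x\le\sigma. \tag{6}$$

### 3.5 Test 3: there is no better point nearby

Let $b=24H\sigma/\gamma$. For large $\Lambda$ we have $3b\le w$ and $3\sigma/\gamma\le1$. Take a $\sigma$-net of $\{x\in\Delta_m:\|x-\bar x\|\le b\}$ with at most $K$ points. Let $Z$ consist of the net points $z$ with $a\cdot z\ge a\cdot\bar x+2\sigma/\gamma$.

*Play each $z\in Z$ in turn for $\lceil384H/\gamma^2\rceil\,\tau$ rounds, where $\tau$ is the current time. Let $y^z$ be the average response. Check that $1-y^z_j>\gamma/2$ for every $z\in Z$. If not, delete $G$.*

By (6) and (F2), the bound $\Psi_\tau(\bar x)\le3b\tau$ holds throughout this test. So (F3) gives
$$z^\top Cy^z+\gamma\nu(z)\le\gamma\sigma/4 .$$
Together with (F1), this has two consequences:

* if $\nu(z)\ge\sigma$, then $1-y_j^z\ge3\gamma/4$;
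* if $\mu(z)\ge\sigma$, then $1-y_j^z\le\gamma/4$.

Suppose $G=C^\natural$. By (6), every $z\in Z$ has $a\cdot z\ge v+\sigma/\gamma$. Thus $\nu(z)\ge\sigma$ by (F1), and the test passes.

Now let $G$ be arbitrary, and suppose $D=\operatorname{dist}(\bar x,S)>b$. We show that the test fails. By sharpness, $v-a\cdot\bar x\ge D/H-\sigma\ge D/(2H)$.

Move from $\bar x$ a distance $b/2$ toward its nearest point in $S$. The resulting point $x'$ has $\nu(x')\le\sigma$ and $a\cdot x'\ge a\cdot\bar x+6\sigma/\gamma$. Mix $x^\circ$ into $x'$ with weight $3\sigma/\gamma$. This gives a point within distance $b$ of $\bar x$, with margin at least $2\sigma$ and objective at least $a\cdot\bar x+3\sigma/\gamma$. A nearest net point belongs to $Z$ and has margin at least $\sigma$. So the test fails.

### 3.6 Counting phases

If all three tests pass, set $u\leftarrow\bar x$ and $w\leftarrow3b$. We have just shown that (2) holds for these values. The radius is multiplied by at most $K/\Lambda$.

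If a test fails, keep $u$ and set $w\leftarrow\min\{7w,4\}$. Every point played in the phase was within $3w$ of $u$ and so had $\nu\le4w$. By (F2), the invariant (2) is preserved.

The matrix $C^\natural$ is never deleted, so the list never empties. The number of failed phases is at most the initial size $F$ of the list, which does not depend on $\varepsilon$. Each phase multiplies $t$ by at most $K\Lambda$. After $i$ successful phases,
$$w\le4\cdot7^F(K/\Lambda)^i,\qquad t\le t_0(K\Lambda)^{F+i}.$$

Choose $\Lambda$ so large that $K\Lambda\le(\Lambda/K)^{1+\eta}$, and stop as soon as $w\le\varepsilon$. At that time $(\Lambda/K)^{i-1}\le4\cdot7^F/\varepsilon$, so $t\le K_0\beta\varepsilon^{-1-\eta}$. Finally, (2) gives $\Psi_t(u)\le t\varepsilon\le K_0\beta\varepsilon^{-\eta}$. This proves Proposition 7. ∎

## 4. The upper bounds in Theorems 1 and 2

Let the game be $1/q$-regular and $q$-sharp. Find anchors by Lemma 5. Then run Proposition 7 for each $j\in J$ with accuracy $1/(8q)$, each time taking $\beta=R+t$ for the current time $t$. In $KR$ rounds this estimates every $V_j$, $j\in J$, to within $1/(8q)$.

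**The case where no $V_j$ lies in $(V-1/q,V)$.** This case includes $\mathcal G(q,1)$. An action $j$ with the largest estimate has $V_j=V$. Run Proposition 7 for this action with $\varepsilon=\sqrt\rho$. It takes $KR\varepsilon^{-1-\eta}$ rounds and leaves $Q_j\le KR\varepsilon^{-\eta}$. Committing by Lemma 6 gives
$$\mathrm{SR}\le K\varepsilon T+KR\varepsilon^{-1-\eta}\le KT\rho^{1/2-\eta}. \tag{7}$$

**The class $\mathcal G(q,k)$.** Keep the actions whose estimate is within $1/(2q)$ of the largest. There are at most $k$ of them, and one has $V_j=V$. Run Proposition 7 for each, with $\varepsilon=\rho^{1/(k+2)}$. Each run multiplies $R+t$ by at most $K\varepsilon^{-1-\eta}$. Commit to the output $(j,u)$ with the largest $a_j\cdot u$. Lemmas 4 and 6 give
$$\mathrm{SR}\le K\varepsilon T+KR\varepsilon^{-k(1+\eta)-1}\le KT\rho^{1/(k+2)-\eta}.$$

**Proof of Theorem 1(a).** For an integer $q$, let $K_q$ be the constant in (7) with $\eta=1/q$. Run the strategy of (7) with the largest integer $q\le1/\rho$ such that $K_q\le\rho^{-1/q}$. Play arbitrarily if there is no such $q$, or if some step is undefined.

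As $\rho\to0$, this $q$ tends to infinity. Any fixed regular game satisfies the hypotheses of (7) for all large $q$. So for small $\rho$ we have $\mathrm{SR}\le T\rho^{1/2-2/q}$. ∎

## 5. The upper bound in Theorem 3

Sharpness constants are not controlled on $\mathcal G(q)$, but a search along a segment ending at an anchor is always well conditioned. We use such searches to learn one boundary hyperplane at a time. We then show that $O(n)$ hyperplanes suffice.

Throughout this section $\varepsilon$ is small, and the anchors and $\gamma$ come from Lemma 5.

### 5.1 Learning one hyperplane

Fix $j\in J$ with anchor $x^\circ$, and let $C$ have columns $c_l=B(e_j-e_l)$. For $l\ne j$, put
$$s_l=c_l\cdot x^\circ\in[\gamma,1],\qquad h_l=c_l/s_l .$$
Then $h_l\cdot x^\circ=1$ and $\|h_l\|_\infty\le1/\gamma$. Call $z\in\Delta_m$ **generic** if
$$|(h_l-h_{l'})\cdot z|\ge\varepsilon^2\|h_l-h_{l'}\|_\infty\qquad\text{for all }l,l'\neq j.$$

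**Lemma 8.** Given a generic $z$ at time $t$, the optimizer can, within $K(R+t)\varepsilon^{-5}$ rounds, do one of the following:

* certify that $\nu_j(z)\le2\varepsilon$;
* find $l\ne j$ and a vector $\hat h$ with $\|\hat h-h_l\|_\infty\le K\varepsilon^2$ and $\hat h\cdot z\le0$.

*Proof.* Let $l^*$ minimize $h_l\cdot z$, and write $h=h_{l^*}$. The optimizer does not know $l^*$. Put $z_0=z$ and $z_i=(1-\varepsilon^2/2)z+(\varepsilon^2/2)e_i$ for $1\le i\le m$. By genericity, $h_l\cdot z_i\ge h\cdot z_i$ for all $l\neq j$. Hence, on each segment $[z_i,x^\circ]$,
$$c_l\cdot x\ge s_l\,h\cdot x\qquad(l\ne j). \tag{8}$$

*Step 1: one segment.* Suppose the two credits $Q_j$ and $Q_{l^*}$ are at most $\beta$. Identify $[z_i,x^\circ]$ with $\Delta_2$, and use the objective $(1,0)$. Let $C'$ be the two-row matrix whose column $j$ is zero and whose column $l\neq j$ is $\gamma s_l\,(h\cdot z_i,\,1)^\top$. We use primes for the quantities of Section 3 that belong to $C'$.

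The entries of $C'$ lie in $[-1,1]$, and $x^\circ$ has margin at least $\gamma^2$. The unique optimum is $(1-p^*)z_i+p^*x^\circ$, where
$$p^*/(1-p^*)=(-h\cdot z_i)_+ .$$
In particular $1-p^*\ge\gamma/2$. At a point with parameter $p<p^*$ we have $\nu'\ge\gamma^2(p^*-p)$. So the problem is sharp with $H=2/\gamma^2$.

Let $X$ and $\ell$ be the true cumulative quantities at any time during the search. Nonnegativity of $Q_j$ and $Q_{l^*}$ gives $\ell+\gamma(-h\cdot X)_+\le\beta$. By (8) we have $\ell'\le\gamma\ell$, and clearly $\nu'(X)\le\gamma(-h\cdot X)_+$. Therefore $(*)$ holds for $C'$, with $\gamma^2$ in place of $\gamma$.

Apply Proposition 7 with accuracy $w=\varepsilon^4$ and $\eta=1/(4m+4)$. In $N\le K\beta w^{-1-\eta}$ rounds it finds $p^*$ to within $w$, and hence $(-h\cdot z_i)_+$ to within $Kw$. At the end,
$$Q_j\le\beta-\ell\le(\beta-\ell')/\gamma\le K\beta w^{-\eta}.$$
If $h\cdot z_i\le0$, then $h$ vanishes at the optimum, so $h\cdot X\le(\Psi'+Nw)/\gamma$. In that case we also have
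$$Q_{l^*}\le\beta-\ell+s_{l^*}h\cdot X\le K\beta w^{-\eta}.$$

*Step 2: all segments.* Run Step 1 for $i=0$ with $\beta=R+t$. If the estimate of $(-h\cdot z)_+$ is at most $\varepsilon$, then $\nu_j(z)\le2\varepsilon$ and we are done.

Otherwise $h\cdot z\le-\varepsilon/2$, so $h\cdot z_i<0$ for all $i$. Run Step 1 for $i=1,\dots,m$, updating $\beta$ each time. At the end, $Q_j$ and $Q_{l^*}$ are at most
$$\beta'=K(R+t)w^{-1/4}=K(R+t)/\varepsilon,$$
and we have used $K(R+t)\varepsilon^{-5}$ rounds. We know every $h\cdot z_i$ to within $Kw$. Solving for the coordinates of $h$ gives $\hat h$ with $\|\hat h-h\|_\infty\le K\varepsilon^2$. In particular $\hat h\cdot z\le0$.

*Step 3: naming the action.* From the first search we know a point $x=(1-p)z+px^\circ$ with $p<p^*$ and $-Kw\le h\cdot x\le-w$. Play it for $\lceil2\beta'/(\gamma w)\rceil$ rounds, and let $\bar y$ be the average response. Since $Q_{l^*}$ stays nonnegative, $x^\top C\bar y<0$. Equivalently,
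$$\sum_{l\ne j}\bar y_ls_l\,(h_l-h)\cdot x<(-h\cdot x)\sum_{l\ne j}\bar y_ls_l .$$
Every term on the left is nonnegative. So the action $l\ne j$ with the largest $\bar y_l$ satisfies $(h_l-h)\cdot x\le Kw$.

On the other hand, genericity gives
$$(h_l-h)\cdot x=(1-p)(h_l-h)\cdot z\ge\tfrac\gamma2\varepsilon^2\|h_l-h\|_\infty .$$
Hence $\|h_l-h\|_\infty\le K\varepsilon^2$. Return $l$ and $\hat h$. ∎

### 5.2 The strategy

The optimizer keeps a compact set $\mathcal V\subseteq[0,1]^{m\times n}$ containing $B$. Initially it consists of the matrices under which each $j\in J$ is a best response to its anchor. Stage $r$ runs as follows.

1. Choose $B_r\in\mathcal V$, $j_r\in J$ and $z'\in\Delta_m$ to maximize $a_{j_r}\cdot z'$, subject to $j_r$ having margin at least $4\varepsilon$ at $z'$ under $B_r$.
2. Put $z_r=(1-\varepsilon)z'+\varepsilon\zeta$, where $\zeta$ is uniform on $\Delta_m$. Apply Lemma 8 to $j_r$ and $z_r$.
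3. If the lemma certifies $\nu_{j_r}(z_r)\le2\varepsilon$, commit by Lemma 6.
4. Otherwise it returns $l_r$ and $\hat h_r$. Write $d_r(B')=B'(e_{j_r}-e_{l_r})$, and keep in $\mathcal V$ only the matrices $B'$ with
$$\big\|d_r(B')-\big(d_r(B')\cdot x^\circ_{j_r}\big)\hat h_r\big\|_\infty\le K\varepsilon^2, \tag{9}$$
where $K$ is the constant of Lemma 8.

As long as the points $z_r$ are generic, $B$ satisfies (9) and stays in $\mathcal V$. Mixing a true Stackelberg strategy with its anchor then shows that $a_{j_r}\cdot z_r\ge V-K\varepsilon$. Also, $j_r$ has margin at least $2\varepsilon$ at $z_r$ under $B_r$.

Each $z_r$ is generic with probability at least $1-K\varepsilon$. To see this, fix a vector $d\neq0$. If its entries differ from each other by at most $\|d\|_\infty/2$, then $|d\cdot z_r|\ge\|d\|_\infty/2$. Otherwise $d\cdot\zeta$ has density at most $K/\|d\|_\infty$, so $|d\cdot z_r|<\varepsilon^2\|d\|_\infty$ has probability at most $K\varepsilon$. Take a union bound over the vectors $d=h_l-h_{l'}$.

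**Lemma 9.** If the points chosen in the first $3n-2$ stages are generic, the strategy commits within those stages.

*Proof.* Each stage that does not commit yields an edge $\{j_r,l_r\}$ on the $n$ actions. Call it a *forest stage* if the edge joins two components of the graph of earlier edges, and a *cycle stage* otherwise. There are at most $n-1$ forest stages. We show that there are at most $2n-2$ cycle stages.

Let $g_r=z_r-(\hat h_r\cdot z_r)\,x^\circ_{j_r}$, so that $\|g_r\|\le K$. We have $d_r(B_r)\cdot z_r\ge2\varepsilon$, $d_r(B_r)\cdot x^\circ_{j_r}\ge0$ and $\hat h_r\cdot z_r\le0$. Together with (9), this gives
$$g_r\cdot d_r(B_r)\ge2\varepsilon,\qquad |g_r\cdot d_r(B_{r'})|\le K\varepsilon^2\quad(r'>r).$$

Let $\xi_r\in[-1,1]^{n-1}$ list the numbers $d_f(B_r)\cdot x^\circ_{j_f}$ over all forest stages $f$, padded with zeros. If $r$ is a cycle stage, then $d_r$ is a signed sum of the maps $d_f$ along a path of earlier forest edges. Applying (9) to those edges gives a vector $\varphi_r\in\mathbb R^{n-1}$ with $\|\varphi_r\|\le K$ and
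$$|g_r\cdot d_r(B_{r'})-\varphi_r\cdot\xi_{r'}|\le K\varepsilon^2\qquad(r'\ge r).$$
Hence $\varphi_r\cdot\xi_r\ge\varepsilon$, and $|\varphi_r\cdot\xi_{r'}|\le K\varepsilon^2$ for $r'>r$.

We finish with a determinant argument of the kind used for linear bandits [DHK08]. Suppose there are $2n-1$ cycle stages. For each such stage $r$, let
$$\Sigma_r=\varepsilon^4I+\sum_{r''}\varphi_{r''}\varphi_{r''}^\top,$$
summed over the earlier cycle stages. Then $\xi_r^\top\Sigma_r\xi_r\le K\varepsilon^4$. By Cauchy–Schwarz, $\varphi_r^\top\Sigma_r^{-1}\varphi_r\ge1/(K\varepsilon^2)$.

So each cycle stage multiplies the determinant by at least $1/(K\varepsilon^2)$. The final determinant is at least
$$\varepsilon^{4(n-1)}(K\varepsilon^2)^{-(2n-1)}=K^{-(2n-1)}\varepsilon^{-2}.$$
The entries of the matrix are bounded independently of $\varepsilon$, so this is impossible for small $\varepsilon$. ∎

With probability at least $1-K\varepsilon$, the strategy therefore commits by time $KR\varepsilon^{-5(3n-2)}$. Lemmas 4 and 6 give
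$$\mathrm{SR}\le K\varepsilon T+KR\varepsilon^{-(15n-9)}.$$
Taking $\varepsilon=\rho^{1/(15n)}$ proves the upper bound in Theorem 3. ∎

## 6. Lower bounds

Fix a possibly randomized optimizer. Let $\hat x_t$ be the conditional mean of $x_t$ given the history. Since the learner is chosen after the optimizer, he can use $\hat x_t$. The next lemma turns a rule based on $\hat x_t$ into a learner who has low regret against everyone.

**Lemma 10.** Let the game be $\gamma$-regular. Suppose a rule chooses $y_t$ from the history so that, against the given optimizer:

1. always, $\sum_{s\le t}\hat x_s^\top B(e_l-y_s)\le R/4$ for all $t$ and $l$;
2. always, $\hat x_t^\top Ay_t\le V$ for all $t$;
3. with probability at least $\pi$, $\sum_t(V-\hat x_t^\top Ay_t)\ge D$, where $D\ge c\sqrt{RT}$.

If $R\ge K\sqrt T$, with $K=K(n,\gamma,\pi,c)$, then some deterministic $R$-no-regret learner forces $\mathrm{SR}\ge\pi D/4$.

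*Proof.* Follow the rule until the actual regret exceeds $R/2$. Then switch to the algorithm of Blum and Mansour [BM07], whose mixed strategies have swap regret at most $K_n\sqrt T$ on every sequence. The total regret against any optimizer is at most $R/2+1+K_n\sqrt T\le R$.

Against the given optimizer, the actual regret for each action differs from the sum in condition 1 by a martingale of variance at most $T$. By Kolmogorov's inequality, a switch has probability at most $16nT/R^2\le\pi/2$. So the expected Stackelberg regret before any switch is at least $\pi D/2$.

By (1) and regularity, $a_l\cdot x\le V+\nu_l(x)/\gamma$ for all $l$ and $x$. Apply this, for each $l$, to the $y_{t,l}$-weighted average of the points played after the switch. It shows that the Stackelberg regret after the switch is at least $-K_n\sqrt T/\gamma$. Since $D\ge cR$, this is at least $-\pi D/4$. ∎

### 6.1 Proof of Theorem 1(b)

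The point $x^*$ is a vertex of the polytope $\{x\in\Delta_m:\nu_j(x)=0\}$ but not a vertex of $\Delta_m$. So some $l\ne j$ is also a best response to $x^*$. By uniqueness, $a_l\cdot x^*=V-2\kappa$ for some $\kappa>0$.

There is $c'>0$ such that any best response to any $x$ gives the optimizer at most $V-c'\|x-x^*\|$. For the response $j$ this follows from sharpness. For any other response $i$ it follows from $V_i<V$.

Let $\varepsilon=\kappa\sqrt\rho$. The rule plays $l$ in the first $\lfloor R/(4\varepsilon)\rfloor$ rounds in which $\|\hat x_t-x^*\|\le\varepsilon$. In all other rounds it best-responds to $\hat x_t$.

Each exceptional round costs the learner at most $\varepsilon$ and costs the optimizer at least $\kappa$. Either all the exceptional rounds are used, or every round costs her at least $\min\{\kappa,c'\varepsilon\}$. In both cases she loses $\Omega(\sqrt{RT})$, and Lemma 10 applies. ∎

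### 6.2 Games with $k$ separated contenders

It remains to prove the lower bound in Theorem 2. The lower bound in Theorem 3 is its case $k=k^*$.

We build a matrix $B^0$ with entries in $[0,1/2]$, and write $b_l(x)=x^\top B^0e_l$. It has $k$ *good* actions. Each good action $i$ has a *partner* $i^+$ that is not good.

* If $k\le\min(m,n-1)$, use $k$ rows. Good action $i$ has $b_i(x)=x_i/2$. One further action has constant payoff $3/8$ and is the partner of every good action.
* If $k\le n/2$, use two rows and write $x=(p,1-p)$. For $l=1,\dots,2k$, let $p_l=l/(2k+1)$ and $b_l(x)=(1+2pp_l-p_l^2)/4$. The best responses are the actions whose $p_l$ is nearest to $p$. The odd actions are good, and $i^+=i+1$.

Use either construction that applies. Pad it to size $m\times n$ with duplicate rows and zero columns.

Define $A$ by $a_i\cdot x=\frac12+b_{i^+}(x)-b_i(x)$ for good $i$, and $a_l=0$ for all other $l$. For a vector $\theta\ge0$ supported on the good actions, let $B^\theta$ be $B^0$ with $\theta_i$ added to column $i$.

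There are $g>0$ and $q_0$, depending only on $m$ and $n$, such that the following hold whenever $\|\theta\|_\infty\le g$.

**(i)** At each $x$, at most one good action has gap less than $g$ under $B^\theta$. Indeed, two good actions are never both best responses under $B^0$, and the claim follows by compactness.

**(ii)** $V_i=\frac12+\theta_i$ for each good $i$. If $i$ is a best response, then $b_{i^+}-b_i\le\theta_i$. Equality holds where $i$ and $i^+$ are both best responses, and such a point exists for small $\theta$.

**(iii)** $(A,B^\theta)\in\mathcal G(q,k)$ for all $q\ge q_0$. Regularity holds at $\theta=0$ and is stable under small perturbations. Hoffman's constant does not depend on the right-hand sides of the constraints, which are all that $\theta$ changes. Actions that are not good have $V_l\le0$.

Say that the learner *imitates* $\theta'$ in round $t$ if he plays a pure best response to $\hat x_t$ under $B^{\theta'}$, with a fixed tie-breaking rule. Suppose the true parameter is $\theta\ge\theta'$. Then the optimizer's conditional expected payoff in that round is at most $\frac12+\|\theta'\|_\infty\le V$. The learner's conditional expected regret for action $l$ is at most
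$$\theta_l-\theta'_l-\big(\text{gap of }l\text{ at }\hat x_t\text{ under }B^{\theta'}\big). \tag{10}$$

### 6.3 Contenders can be ruled out only on separate time scales

Let $\varepsilon=c_0\rho^{1/(k+2)}$, where $c_0\le\min\{g/4,1/16\}$ is a small constant. Let $N_0=\lfloor R/(16\varepsilon)\rfloor$. In our range of $R$, we have $R/(32\varepsilon)\le N_0\le T/2$.

Call a round *near* a good action if that action has gap less than $g$ at $\hat x_t$ under the imitated matrix. By (i), each round is near at most one good action.

We define a *reference play*. In the first $N_0$ rounds the learner imitates $0$. At most one good action is near in more than half of these rounds. So there is a good action $i_0$ for which the following event $E$ has probability at least $1/k$: no good action other than $i_0$ is near in more than half of the first $N_0$ rounds. Fix this $i_0$. After round $N_0$, the learner imitates $\theta^0=\varepsilon e_{i_0}$.

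Let $F_i(t)$ count the rounds up to $t$ that are not near $i$. For good $i\ne i_0$, define
$$\tau_i=\min\{t:\ 2\varepsilon t-gF_i(t)>R/8\},$$
with $\tau_i=\infty$ if there is no such $t$. Let $\tau=\max_{i\ne i_0}\tau_i$.

**Claim.** On $E$, if $\tau<\infty$, then $\tau\ge(g/4\varepsilon)^{k-1}N_0$ and $F_{i_0}(\tau)\ge\tau/2$.

*Proof.* We have $\tau_i>N_0$ and $\tau_i>(g/2\varepsilon)F_i(\tau_i)$. The second inequality shows that more than half of the first $\tau_i$ rounds are near $i$. Applied to the last $\tau_i$, this gives $F_{i_0}(\tau)\ge\tau/2$.

On $E$ we have $F_i(\tau_i)\ge N_0/2$, so $\tau_i\ge(g/4\varepsilon)N_0$. If $i\neq i'$ and $\tau_i\le\tau_{i'}$, then $F_{i'}(\tau_{i'})\ge\tau_i/2$, so $\tau_{i'}\ge(g/4\varepsilon)\tau_i$. Sorting the $k-1$ times $\tau_i$ completes the proof. ∎

The event $E$ is covered by the $k-1$ events $E\cap\{\tau_i>T/2\}$ and the event $E\cap\{\tau\le T/2\}$. One of these $k$ events has probability at least $1/k^2$.

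**Case 1: it is $E\cap\{\tau_i>T/2\}$.** Here the optimizer has not ruled out action $i$. Let the true parameter be $\theta=\theta^0+2\varepsilon e_i$, so that $V=\frac12+2\varepsilon$.

The learner follows the reference play through round $\tau_i$ and imitates $\theta$ afterwards. By (10), the sums in condition 1 of Lemma 10 are at most $R/8+2\varepsilon$ for $i$, at most $\varepsilon N_0\le R/16$ for $i_0$, and at most $0$ for all other actions. On the event, the optimizer loses at least $\varepsilon$ in each of at least $T/2$ rounds.

**Case 2: it is $E\cap\{\tau\le T/2\}$.** Here her exploration has given the learner a large credit. Let the true parameter be $\theta^0$, so that $V=\frac12+\varepsilon$.

The learner follows the reference play, with one exception. On the event, after round $\tau$, he imitates $0$ until he has told $\lceil\varepsilon T\rceil$ *lies*, and then returns to imitating $\theta^0$. A lie is a round in which his action is not a best response to $\hat x_t$ under $B^{\theta^0}$.

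By (10), only $i_0$ can have a positive sum in condition 1 of Lemma 10. Up to time $\tau$, that sum is at most $R/16$. On the event, at later times it is at most
$$R/16-g\tau/2+\varepsilon\lceil\varepsilon T\rceil .$$
By the Claim, $g\tau/2\ge(g/64)(g/4)^{k-1}R\,\varepsilon^{-k}$. This is at least $\varepsilon^2T$ if $c_0$ is small enough. So condition 1 holds.

In a lie, $i_0$ has gap less than $\varepsilon$ under $B^0$, and the action played is a different best response under $B^0$. By (i), that action is not good, so the optimizer loses at least $1/2$. In every other round in which the learner imitates $0$, she loses at least $\varepsilon$. On the event, either all the lies are told, or he imitates $0$ for at least $T/2$ rounds. Either way she loses at least $\varepsilon T/2$.

In both cases Lemma 10 applies with $\pi=1/k^2$ and $D=\varepsilon T/2$. It gives $\mathrm{SR}\ge cT\rho^{1/(k+2)}$ on a game in $\mathcal G(q,k)$. This completes the proofs of Theorems 2 and 3. ∎

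## 7. Open questions

We have not determined the constant in the exponent $\Theta(n)$ of Theorem 3. For well-conditioned games with $m\ge n-1$ and $n\ge3$, Theorem 2 places the exponent between $n+1$ and $n+2$. It also remains open how far the factor $(T/R)^{o(1)}$ in Theorem 1 can be reduced.
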